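\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PR}{\mathbf{Pr}}
\newcommand{\Tens}{\mathbf{Tens}}
\newcommand{\BrTens}{\mathbf{BrTens}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\mop}{\mathrm{mop}}
\newcommand{\bop}{\mathrm{bop}}
\newcommand{\fd}{\mathrm{fd}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
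\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title{On rigidity and finiteness of dualizable braided tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the fully dualizable objects of the higher Morita categories of locally presentable tensor categories and braided tensor categories, among those which are compactly generated with compact objects closed under tensor product. Such a tensor category is 3-dualizable exactly when it is Morita equivalent to a separable multi-fusion category. Such a braided tensor category is 4-dualizable exactly when it is finite and rigid, with separable M\"uger center. Earlier results of this kind took finiteness and the existence of duals as hypotheses. One dimension lower, we prove a converse to the theorems of Brochier--Jordan--Snyder: if there are enough compact projectives and they are closed under tensor product, then 2-dualizability (3-dualizability in the braided case) forces them to have duals.
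\end{abstract}
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
This paper gives necessary and sufficient conditions for tensor categories and braided tensor categories to be dualizable in their higher Morita theories. According to the cobordism hypothesis \cite{BD,Lur}, the $k$-dualizable objects are the possible values on a point of a local framed $k$-dimensional topological field theory. Conditions of this kind therefore say which theories can be built from such categories.

Brochier, Jordan and Snyder \cite{BJS} proved that a form of rigidity suffices for dualizability one step below the top dimension, and that in characteristic zero braided fusion categories are fully dualizable. They asked whether their conditions could be improved to necessary and sufficient ones. In the top dimension, the classifications obtained since then \cite{Dec,DS} concern categories which are assumed to be finite and to have duals for projective objects. We replace both assumptions by a mild compactness condition, and deduce finiteness and rigidity from dualizability itself.

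We first fix the setting and state the results. We then compare them with earlier work and draw some consequences for field theories.

\subsection{Morita categories}
Throughout, $\K$ is an algebraically closed field of any characteristic, and $\PR$ is the 2-category of locally presentable $\K$-linear categories and cocontinuous functors, with the Deligne--Kelly tensor product $\bt$. As in \cite{BJS}, a \emph{tensor category} is an $E_1$-algebra in $\PR$ and a \emph{braided tensor category} is an $E_2$-algebra in $\PR$. No duals are required. These are the objects of a symmetric monoidal Morita 3-category $\Tens$ and 4-category $\BrTens$ \cite{Hau,JFS,BJS}, and $\Tens$ is the 3-category of endomorphisms of the unit $\Vect\in\BrTens$. Tensor categories are \emph{Morita equivalent} if they are equivalent in $\Tens$.

\subsection{Compactness, finiteness and rigidity}
A tensor category is \emph{cp-rigid} if it has enough compact projectives and all of them have left and right duals \cite{BJS}. We work in a much larger class.

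\begin{definition}
A tensor category is \emph{of compact type} if it is locally finitely presentable and the tensor product of any two compact objects is compact.
\end{definition}

We do not ask for the category to be abelian, nor for finite-dimensional Hom spaces, projective objects, a compact unit, or duals. The ind-completion of any small finitely cocomplete linear monoidal category with right exact tensor product is of compact type. So is every cp-rigid category: the isomorphism $\Hom(P\ot Q,-)\cong\Hom(P,-\ot Q^*)$ shows that its compact projectives are closed under tensor product.

An object of $\PR$ is \emph{finite} if it is the category of all modules over a finite-dimensional algebra. A \emph{finite multi-tensor category} is a tensor category which is finite and whose compact objects form a rigid monoidal subcategory. These are the ind-completions of the finite multi-tensor categories of \cite{EGNO}. Such a category is \emph{multi-fusion} if it is semisimple, \emph{fusion} if its unit is also simple, and \emph{separable} if it and its Drinfeld center are both semisimple. In characteristic zero every multi-fusion category is separable \cite{DSPS}.

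\subsection{Main results}
The first result is a converse to the theorems of \cite{BJS} on cp-rigid categories.

\begin{theorem}\label{thm:rigid}
Let $\cC$ be a tensor category with enough compact projectives, and suppose that these are closed under tensor product. Then $\cC$ is 2-dualizable in $\Tens$ if, and only if, it is cp-rigid. If $\cC$ is braided, then it is 3-dualizable in $\BrTens$ if, and only if, it is cp-rigid.
\end{theorem}

It follows from a statement with no compactness hypothesis at all: over a 2-dualizable tensor category, every cocontinuous lax module functor is strong (Theorem~\ref{thm:lax}). The other two results concern the top dimension.

\begin{theorem}\label{thm:tens}
Let $\cC$ be a tensor category of compact type. The following are equivalent:
\begin{enumerate}
\item $\cC$ is 3-dualizable in $\Tens$.
\item $\cC$ is Morita equivalent to a separable multi-fusion category.
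\end{enumerate}
If they hold and the unit of $\cC$ is simple, then $\cC$ is itself a separable fusion category.
\end{theorem}

\begin{theorem}\label{thm:br}
Let $\cA$ be a braided tensor category of compact type. The following are equivalent:
\begin{enumerate}
\item $\cA$ is 4-dualizable in $\BrTens$.
\item $\cA$ is a finite multi-tensor category, and its M\"uger center is separable.
\end{enumerate}
\end{theorem}

No Morita equivalence is needed in Theorem~\ref{thm:br}: the category $\cA$ itself is finite, and all of its compact objects have duals.

\begin{remark}
The standing hypotheses of Theorems~\ref{thm:rigid} and~\ref{thm:br} cannot be omitted. Example~\ref{ex:infinite} is an invertible braided tensor category with enough compact projectives which is neither finite nor cp-rigid. We do not know whether Theorem~\ref{thm:tens} has a counterexample which is not of compact type and is not Morita equivalent to a multi-fusion category.
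\end{remark}

\subsection{Comparison with known dualizability results}
In each of the three theorems, the implication towards dualizability is known. It is due to Brochier--Jordan--Snyder \cite{BJS} in Theorem~\ref{thm:rigid}, to Douglas--Schommer-Pries--Snyder \cite{DSPS} in Theorem~\ref{thm:tens}, and to D\'ecoppet \cite{Dec} in Theorem~\ref{thm:br}. The last of these extends the fusion case of \cite{BJS} and the non-degenerate case of Brochier--Jordan--Safronov--Snyder \cite{BJSS}. Our contribution is the three converses, which make the conditions in Table~\ref{table} sharp.

Below the top dimension, \cite{BJSS} characterizes 3-dualizability of an $E_2$-algebra by the dualizability of three modules, and this was extended to $E_n$-algebras in \cite{BV,SSS}. These criteria do not produce duals of objects. It is observed in \cite{BJSS} that cp-rigidity should not be expected to be necessary in general. Theorem~\ref{thm:rigid} shows that, given enough compact projectives, the only obstruction is their failure to be closed under tensor product.

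In the top dimension, converses were proved for finite multi-tensor categories in \cite{DSPS} and, in the braided case in characteristic zero, in \cite{Dec}. The closest work to ours is that of D\'ecoppet and Stroi\'nski \cite[Corollaries 1.3 and 1.4]{DS}, in the Morita categories of \emph{finite cp-rigid} categories over a perfect field. They show that the fully dualizable ones are Morita equivalent to separable ones, and that the fully dualizable braided ones have separable M\"uger center. Over an algebraically closed field, Theorems~\ref{thm:tens} and~\ref{thm:br} remove both finiteness and cp-rigidity from these statements, and they place no restriction on the dualizing data. In a different setting, Freed and Teleman \cite[Theorem B]{FT} characterize fusion categories by 3-dualizability together with an extra dualizability condition on the regular module.

\begin{table}[ht]
\begin{center}
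\begin{tabular}{c|c|c}
& $\Tens$ & $\BrTens$\\ \hline
2 & Cp-rigid${}^\dagger$ & No condition\\ \hline
3 & $\begin{array}{c}\text{Morita equivalent to}\\ \text{separable multi-fusion}\end{array}$ & Cp-rigid${}^\dagger$\\ \hline
4 & & $\begin{array}{c}\text{Finite multi-tensor, with}\\ \text{separable M\"uger center}\end{array}$
\end{tabular}
\end{center}
\caption{Necessary and sufficient conditions for $k$-dualizability of categories of compact type. The entries marked $\dagger$ assume enough compact projectives, closed under tensor product.}\label{table}
\end{table}

\subsection{Applications to topological field theories}
An invertible braided tensor category has trivial M\"uger center, and for finite rigid ones the converse holds \cite{BJSS}. Also, the Drinfeld center is a Morita invariant. Our theorems therefore give the following.

\begin{corollary}\leavevmode
\begin{enumerate}
\item A braided tensor category of compact type is invertible in $\BrTens$ if, and only if, it is a finite multi-tensor category with trivial M\"uger center.
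\item The 3-dimensional theory attached in \cite{BJS} to a cp-rigid braided tensor category $\cA$ extends to a 4-dimensional theory with values in $\BrTens$ only if $\cA$ is finite.
\item The Drinfeld center of a 3-dualizable tensor category of compact type is the center of a separable multi-fusion category.
\end{enumerate}
\end{corollary}

By (3), a modular fusion category of non-trivial Witt class is never the center of such a category. Thus giving up finiteness and rigidity, within compact type, does not allow one to extend its Reshetikhin--Turaev theory to the point.

\subsection{Outline}
Section~\ref{sec:prelim} states the results we quote and proves a criterion for Morita equivalence. Section~\ref{sec:rigid} extracts duals of objects from dualizability and proves Theorem~\ref{thm:rigid}. Section~\ref{sec:finite} extracts finiteness properties from full dualizability. Section~\ref{sec:main} proves Theorems~\ref{thm:tens} and~\ref{thm:br} and gives the infinite examples.

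\section{Preliminaries}\label{sec:prelim}

\subsection{Presentable linear categories}
We write $\Fun(\cM,\cN)$ and $\End(\cM)$ for categories of cocontinuous functors, with a subscript for module functors, and we put $\cM^\vee=\Fun(\cM,\Vect)$. Colimits in $\Fun(\cM,\cN)$ are pointwise, so its epimorphisms are the pointwise epimorphisms. We use the following standard facts freely; see \cite{AR} and \cite[\S2.1]{BJS}.
\begin{itemize}
\item A functor whose right adjoint preserves filtered colimits (resp.\ all colimits) preserves compact (resp.\ compact projective) objects. The converse holds if the source is locally finitely presentable (resp.\ has enough compact projectives), and can be tested on generators.
\item Every object of $\cM\bt\cN$ is a quotient of a direct sum of pure tensors. Pure tensors of compact (resp.\ compact projective) generators are compact (resp.\ compact projective) generators.
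\item If $y$ is a quotient of a compact object, then any epimorphism $\bigoplus x_\alpha\to y$ restricts to an epimorphism on a finite subsum. Indeed, the cokernels of the finite subsums have filtered colimit zero.
\end{itemize}

\begin{theorem}[Stefanich {\cite{Ste}}]\label{thm:Ste}
A dualizable object of $\PR$ is a Grothendieck abelian category. A 2-dualizable object of $\PR$ is finite and semisimple.
\end{theorem}

\subsection{Dualizability}
Let $\cH$ be a tensor category and $\cM$ a left $\cH$-module, and put $\cM^!=\Fun_\cH(\cM,\cH)$. Then $\cM$ is \emph{dualizable over $\cH$} if $\cM^!\bt_\cH\cN\to\Fun_\cH(\cM,\cN)$ is an equivalence for every left module $\cN$. This property passes to direct summands. For an algebra $B\in\cH$, the category $\cH_B$ of right $B$-modules is dualizable over $\cH$. Its dual is ${}_B\cH$, and $\End_\cH(\cH_B)^\mop$ is the category ${}_B\cH_B$ of bimodules \cite[\S5.2]{BJS}, \cite[\S4.8.4]{HA}.

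A tensor category $\cC$ is a module over $\cC^e=\cC\bt\cC^\mop$. A braided tensor category $\cA$ is also a module over
\[
\HC(\cA)=\cA\bt_{\cA\bt\cA^\bop}\cA^\mop .
\]
In both cases $x\bt y$ acts by $x\ot-\ot y$. We write $Z(\cC)$ for the Drinfeld center. We write $Z_2(\cA)$ for the M\"uger center, that is, the full subcategory of objects whose double braiding with every object is the identity.

\begin{theorem}[{\cite{BJSS}}]\label{thm:BJSS}\leavevmode
\begin{enumerate}
\item $\cC\in\Tens$ is 2-dualizable if, and only if, it is dualizable in $\PR$ and over $\cC^e$. Likewise $\cA\in\BrTens$ is 3-dualizable if, and only if, it is dualizable in $\PR$, over $\cA^e$ and over $\HC(\cA)$.
\item The $\cC^e$-module $\cC$ is the evaluation 1-morphism of $\cC$. The $\HC(\cA)$-module $\cA$ is the counit of the adjunction between the evaluation 1-morphism of $\cA$ and its right adjoint.
\item $\End_{\cC^e}(\cC)\simeq Z(\cC)$ and $\End_{\HC(\cA)}(\cA)\simeq Z_2(\cA)$.
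\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item Cp-rigid tensor categories are 2-dualizable, and cp-rigid braided tensor categories are 3-dualizable \cite{BJS}.
\item Separable multi-fusion categories are 3-dualizable \cite{DSPS}.
\item Finite braided multi-tensor categories with separable M\"uger center are 4-dualizable \cite{Dec}.
\end{enumerate}
\end{theorem}

Let $\Tens^\fd\subset\Tens$ be the largest sub-3-category in which objects have duals and 1- and 2-morphisms have both adjoints \cite[\S2.3]{Lur}. By uniqueness of duals and adjoints, it contains every choice of these, together with the units and counits. A 1-morphism $\Vect\to\Vect$ in $\Tens^\fd$ is a 2-dualizable object of $\PR$.

\begin{definition}
A left $\cH$-module is \emph{fully dualizable} if it lies in $\Tens^\fd$ as a 1-morphism from $\cH$ to $\Vect$. In particular $\cH$ is then 3-dualizable.
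\end{definition}

\begin{example}\label{ex:fd}
If $\cC$ is 3-dualizable, then $\cC$ is a fully dualizable $\cC^e$-module, by Theorem~\ref{thm:BJSS}(2). If $\cA$ is 4-dualizable, then $\cA$ is a fully dualizable $\HC(\cA)$-module. This follows from the same statement, because the endomorphisms of $\Vect$ in the fully dualizable part of $\BrTens$ form a sub-3-category of $\Tens$ with duals and adjoints.
\end{example}

\subsection{A criterion for Morita equivalence}
The following is a categorical form of the classical fact that a progenerator induces a Morita equivalence. For criteria in the finite setting, see \cite{DS}.

\begin{lemma}\label{lem:morita}
Let $\cM$ be a left module which is dualizable over $\cH$, and let $\cE=\End_\cH(\cM)^\mop$. Then $\cM$ is an invertible $\cH$-$\cE$-bimodule under either of the following assumptions.
\begin{enumerate}
\item There are $\cX\in\PR$ and left module functors $i:\cH\to\cM\bt\cX$ and $r:\cM\bt\cX\to\cH$ such that $\id_\cH$ is a retract of $ri$ as a module functor.
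\item $\cM\neq0$, the category $Z(\cH)$ is semisimple with simple unit, and the evaluation $\epsilon:\cM\bt\cM^!\to\cH$ has a right adjoint in the 2-category of $\cH$-bimodules.
\end{enumerate}
\end{lemma}
\begin{proof}
Under (2), the functor $\epsilon$ is non-zero, so the counit $\epsilon\epsilon^R\to\id_\cH$ is a non-zero morphism to the unit of $Z(\cH)$. It therefore splits, and (1) holds.

Assume (1). Consider the 2-functor $K(\cN)=\cM\bt_\cE\Fun_\cH(\cM,\cN)$ on left $\cH$-modules, and the pseudonatural evaluation $\kappa_\cN:K(\cN)\to\cN$. By dualizability $\Fun_\cH(\cM,\cM\bt\cX)\simeq\cE\bt\cX$, so $\kappa_{\cM\bt\cX}$ is an equivalence.

Let $s:\id\to ri$ and $t:ri\to\id$ satisfy $ts=\id$. For $x,y\in K(\cH)$, the map induced by $\kappa_\cH$ on $\Hom(x,y)$ is a retract of the map induced by $\kappa_{\cM\bt\cX}$ on $\Hom(K(i)x,K(i)y)$. The inclusion is given by applying $K(i)$ on the source and $i$ on the target. The retraction is $g\mapsto t\circ r(g)\circ s$ on the target, and the same formula with $K(t),K(r),K(s)$ on the source. Hence $\kappa_\cH$ is fully faithful. Each $h\in\cH$ is a retract of $ri(h)$, which lies in the essential image of $\kappa_\cH$ because $r\kappa_{\cM\bt\cX}\cong\kappa_\cH K(r)$. Since idempotents split in $K(\cH)$, the functor $\kappa_\cH$ is an equivalence.

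Thus both bimodule functors $\cM\bt_\cE\cM^!\to\cH$ and $\cM^!\bt_\cH\cM\to\cE$ are equivalences.
\end{proof}

\section{Rigidity from dualizability}\label{sec:rigid}
It is well known that rigidity makes lax module functors strong; see \cite{BZN} and \cite[\S4.1]{BJS}. In this section we reach the same conclusion from dualizability over the enveloping algebra, and then use it to construct duals. The idea is to encode a lax module functor in a bimodule which localizes onto $\cC$, and to split this localization.

\subsection{Lifting along localizations}
A morphism of $\PR$ is a \emph{localization} if its right adjoint is fully faithful. The next argument is the one used by Lurie to exhibit dualizable stable categories as retracts of compactly generated ones \cite[\S D.7.3]{SAG}.

\begin{lemma}\label{lem:lift}
Let $\pi:\cQ\to\cN$ be a functor of left $\cH$-modules whose underlying functor is a localization, and let $\cM$ be dualizable over $\cH$. Then every module functor $\cM\to\cN$ is isomorphic to $\pi\sigma$ for some module functor $\sigma:\cM\to\cQ$.
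\end{lemma}
\begin{proof}
A morphism $\cX\to\cY$ of $\PR$ is a localization exactly when there is a set $S$ of morphisms of $\cX$ such that restriction identifies $\Fun(\cY,-)$ with the full subcategory of $\Fun(\cX,-)$ of functors inverting $S$ \cite[\S5.5.4]{HTT}. Choose such an $S$ for $\pi$.

Functors out of $\cM^!\bt_\cH\cQ$ are balanced functors on $\cM^!\times\cQ$, cocontinuous in each variable. If such a functor factors through $\pi$ in the second variable, then its balancing descends uniquely, because restriction along $\pi$ is fully faithful. So functors out of $\cM^!\bt_\cH\cN$ form the full subcategory of functors out of $\cM^!\bt_\cH\cQ$ which invert the morphisms $n\bt s$. Here $s\in S$, and $n$ runs through a set generating $\cM^!$ under colimits. Hence $\cM^!\bt_\cH\pi$ is a localization, and in particular it is essentially surjective. By dualizability this functor is $\Fun_\cH(\cM,\cQ)\to\Fun_\cH(\cM,\cN)$.
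\end{proof}

\subsection{Lax module functors are strong}
A \emph{lax module functor} between left $\cC$-modules is a functor $R:\cM\to\cN$ with natural maps $\gamma_{c,m}:c\ot R(m)\to R(c\ot m)$ such that
\begin{equation}\label{eq:lax}
\gamma_{\un,m}=\id,\qquad \gamma_{a\ot b,m}=\gamma_{a,b\ot m}\circ(a\ot\gamma_{b,m}).
\end{equation}
It is \emph{strong} if every $\gamma_{c,m}$ is invertible. We suppress associativity and unit constraints.

\begin{theorem}\label{thm:lax}
Let $\cC$ be any tensor category which is dualizable over $\cC^e$. Then every cocontinuous lax functor of left or right $\cC$-modules is strong.
\end{theorem}
\begin{proof}
The hypothesis also holds for $\cC^\mop$, so it is enough to treat left modules. Let $(R,\gamma):\cM\to\cN$ be a cocontinuous lax module functor. Let $\cQ$ be the category of quadruples $q=(c,F,\alpha,\beta)$, where $c\in\cC$, $F\in\Fun(\cM,\cN)$, and
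\[
c\ot R(-)\xrightarrow{\ \alpha\ }F\xrightarrow{\ \beta\ }R(c\ot-)
\]
are natural transformations with $\beta\alpha=\gamma_{c,-}$. A morphism is a pair of morphisms $c\to c'$ and $F\to F'$ commuting with $\alpha$ and $\beta$.

Both $c\ot R(-)$ and $R(c\ot-)$ are cocontinuous in $c$. So $\cQ$ has all colimits, computed in $\cC\times\Fun(\cM,\cN)$. It is obtained from this product by two inserters and an equifier, so it is accessible \cite[Chapter 2]{AR}. Hence $\cQ\in\PR$.

For $a,b\in\cC$, define
\begin{align*}
a\cdot q&=\bigl(a\ot c,\ \ a\ot F(-),\ \ a\ot\alpha_m,\ \ \gamma_{a,c\ot m}\circ(a\ot\beta_m)\bigr),\\
q\cdot b&=\bigl(c\ot b,\ \ F(b\ot-),\ \ \alpha_{b\ot m}\circ(c\ot\gamma_{b,m}),\ \ \beta_{b\ot m}\bigr),
\end{align*}
where the last two entries are the components at $m\in\cM$. By \eqref{eq:lax} these are objects of $\cQ$, and the constraints of the bimodule $\cC\times\Fun(\cM,\cN)$ are morphisms of $\cQ$. Thus $\cQ$ is a $\cC$-bimodule, and $\pi:\cQ\to\cC$, $q\mapsto c$, is a bimodule functor.

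The functor $c\mapsto(c,R(c\ot-),\gamma_{c,-},\id)$ is right adjoint to $\pi$, and the counit is the identity. So $\pi$ is a localization. By Lemma~\ref{lem:lift} there is a bimodule functor $\sigma:\cC\to\cQ$ with $\pi\sigma\cong\id_\cC$. Transporting along this isomorphism, we may assume $\pi\sigma=\id_\cC$.

Write $\sigma(\un)=q=(\un,F,\alpha,\beta)$, so that $\beta\alpha=\id_R$. For each $c\in\cC$ we have an isomorphism $c\cdot q\cong\sigma(c)\cong q\cdot c$ lying over $\id_c$. Its second component $\theta$ is an isomorphism making the following diagram commute:
\[
\begin{CD}
c\ot R(m) @>{c\ot\alpha_m}>> c\ot F(m) @>{c\ot\beta_m}>> c\ot R(m)\\
@V{\gamma_{c,m}}VV @V{\theta_m}VV @VV{\gamma_{c,m}}V\\
R(c\ot m) @>{\alpha_{c\ot m}}>> F(c\ot m) @>{\beta_{c\ot m}}>> R(c\ot m).
\end{CD}
\]
Both rows compose to the identity. So $\gamma_{c,m}$ is a retract of an isomorphism, and is therefore invertible.
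\end{proof}

\subsection{Cp-rigidity is necessary}
The right adjoint of a module functor has a canonical lax module structure, for which the unit and counit are module transformations.

\begin{corollary}\label{cor:duals}
Let $\cC$ be dualizable over $\cC^e$.
\begin{enumerate}
\item If a functor of $\cC$-modules or $\cC$-bimodules has a cocontinuous right adjoint, then it has a right adjoint in the 2-category of modules or bimodules.
\item Suppose $\cC$ has enough compact projectives. If $x\ot-$ and $-\ot x$ preserve compact projectives, then $x$ has left and right duals.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) is Theorem~\ref{thm:lax}, applied to each action. In (2), the left module functor $-\ot x$ has a cocontinuous right adjoint. By (1) it has an adjoint in $\End_\cC(\cC)\simeq\cC^\mop$, which is a dual of $x$. The right module functor $x\ot-$ gives the other dual.
\end{proof}

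\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Either dualizability assumption implies that $\cC$ is dualizable over $\cC^e$, by Theorem~\ref{thm:BJSS}(1). Corollary~\ref{cor:duals}(2) then applies to every compact projective. The converse is Theorem~\ref{thm:known}(1).
\end{proof}

\section{Finiteness from full dualizability}\label{sec:finite}
In this section we treat the tensor and braided cases together, through Example~\ref{ex:fd}. We first show that, after splitting into blocks, every endofunctor is a summand of one which comes from the action. We then use this to construct projective objects and to bound Hom spaces.

\subsection{Fully dualizable modules}
Let $\cM$ be a fully dualizable left $\cH$-module. It is dualizable both over $\cH$ and in $\PR$, and its two adjoints in $\Tens$ are $\cM^!$ and $\cM^\vee$ \cite[\S4.6.2]{HA}. Among the units and counits of these adjunctions are the evaluation and the action functor,
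\[
\epsilon:\cM\bt\cM^!\to\cH,\qquad \Phi:\cH\to\cM\bt\cM^\vee\simeq\End(\cM).
\]
All of these lie in $\Tens^\fd$. Therefore $\epsilon$ and $\Phi$ have right adjoints in the 2-category of $\cH$-bimodules, and the right module $\cM^\vee$ is dualizable over $\cH$.

Moreover $\End_\cH(\cM)\simeq\cM^!\bt_\cH\cM$ is 2-dualizable in $\PR$, so it is finite and semisimple by Theorem~\ref{thm:Ste}. The endomorphism algebra of its unit $\id_\cM$ is commutative, hence a finite product of copies of $\K$. The primitive idempotents give a finite decomposition of modules
\[
\cM=\bigoplus\nolimits_i\cM_i,
\]
in which each $\End_\cH(\cM_i)$ is finite and semisimple with simple unit. We call the $\cM_i$ the \emph{blocks} of $\cM$.

For the modules of Example~\ref{ex:fd}, these idempotents are central idempotents of the unit object. So a 3-dualizable tensor category is a finite product of tensor categories $\cC_i$, its blocks, and each $Z(\cC_i)$ is finite and semisimple with simple unit. A 4-dualizable braided tensor category is a finite product of braided tensor categories $\cA_i$, its blocks, and each $Z_2(\cA_i)$ is finite and semisimple with simple unit. In both cases each block is dualizable in $\PR$, hence abelian, and is dualizable over its own enveloping algebra, since it is a direct summand of a category with these properties.

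\begin{proposition}\label{prop:blocks}
Let $\cM_i$ be a block of a fully dualizable $\cH$-module.
\begin{enumerate}
\item The action functor $\Phi_i:\cH\to\End(\cM_i)$ has a cocontinuous right adjoint, and every object of $\End(\cM_i)$ is a direct summand of some $\Phi_i(h)$.
\item The Drinfeld center of $\End_\cH(\cM_i)$ is semisimple.
\end{enumerate}
\end{proposition}
\begin{proof}
The functor $\Phi_i$ is $\Phi$ followed by the projection onto a direct summand, so it has a bimodule right adjoint $\Phi_i^R$. Since $\cM_i$ and $\cM_i^\vee$ are dualizable over $\cH$, we have
\[
\End_{\cH^e}(\cM_i\bt\cM_i^\vee)\simeq\End_\cH(\cM_i)\bt\End_\cH(\cM_i^\vee).
\]
Transposition identifies the two factors as categories, preserving identity functors. So this category is semisimple, and its identity functor is simple. The counit $\Phi_i\Phi_i^R\to\id$ is non-zero because $\Phi_i\ne0$. It therefore splits, which proves (1).

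For (2), write the 3-dualizable category $\cH$ as the product of its blocks. As $\cM_i$ is indecomposable, $\cH$ acts on it through a single block $\cH_j$. The evaluation $\cM_i\bt\cM_i^!\to\cH_j$ is the composite of $\epsilon$ with the inclusion of a direct summand and the projection onto one, so it has a bimodule right adjoint. By Lemma~\ref{lem:morita}(2), $\End_\cH(\cM_i)^\mop$ is Morita equivalent to $\cH_j$. Its center is therefore equivalent to $Z(\cH_j)$, which is semisimple.
\end{proof}

\begin{lemma}\label{lem:gen}
Let $\cC$ be a block of a 3-dualizable tensor category of compact type, or of a 4-dualizable braided tensor category of compact type. Then the functors $x\ot-\ot y$, for compact $x,y\in\cC$, are compact objects of $\End(\cC)$. Every object of $\End(\cC)$ is a quotient of a direct sum of them.
\end{lemma}
\begin{proof}
Let $\cD$ be the category of which $\cC$ is a block. Let $\cH$ be $\cD^e$ or $\HC(\cD)$ respectively, and let $p:\cD\bt\cD\to\cH$ be the canonical functor. By Proposition~\ref{prop:blocks}(1), it suffices to show that $p$ preserves compact objects and that every object of $\cH$ is a quotient of one in the image of $p$. In the first case $p$ is the identity.

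In the second case $\cH$ is the colimit of a bar construction, which may be computed using the face maps only. Its terms are powers $\cD^{\bt n}$. Its face maps preserve compact objects, because $\cD$ is of compact type, so their right adjoints preserve filtered colimits. A colimit in $\PR$ is the limit of the diagram of right adjoints \cite[\S5.5.3]{HTT}, and $p^R$ is the projection from this limit to the term of degree zero. Hence $p^R$ preserves filtered colimits and is faithful. The first property shows that $p$ preserves compact objects. The second shows that each counit $pp^R(h)\to h$ is an epimorphism.
\end{proof}

\subsection{Full dualizability implies enough compact projectives}

\begin{proposition}\label{prop:finite}
Let $\cC$ be as in Lemma~\ref{lem:gen}.
\begin{enumerate}
\item Hom spaces between compact objects of $\cC$ are finite-dimensional.
\item $\cC$ has enough compact projectives.
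\item If the unit of $\cC$ is simple, then $\cC$ is finite and its unit is compact.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $\End(\cC)\simeq\cC\bt\cC^\vee$, there is an epimorphism
\[
\rho:K=\bigoplus\nolimits_\alpha\varphi_\alpha(-)\ot z_\alpha\longrightarrow\id_\cC,
\]
with $\varphi_\alpha\in\cC^\vee$ and $z_\alpha\in\cC$ compact. By Lemma~\ref{lem:gen}, $K$ is a quotient of a direct sum of functors which preserve compact objects. Fix a compact object $y$. Passing to a finite subsum, we obtain a functor $F\in\End(\cC)$ which preserves compact objects, and a transformation $\tau:F\to K$ such that $\rho_y\tau_y:F(y)\to y$ is an epimorphism.

(1) Let $w$ be compact. Then $F(w)$ is compact, so $\tau_w$ factors through $\bigoplus_\alpha V_\alpha(w)\ot z_\alpha$ for some finite-dimensional subspaces $V_\alpha(w)\subset\varphi_\alpha(w)$, almost all zero. This applies in particular to $w=y$. Choose projections $p_\alpha$ of $\varphi_\alpha(w)$ onto $V_\alpha(w)$. They define an idempotent $p$ of $K(w)$ with $p\tau_w=\tau_w$. Consider the linear map
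\[
\Hom(y,w)\longrightarrow\bigoplus\nolimits_\alpha\Hom_\K\bigl(V_\alpha(y),V_\alpha(w)\bigr),\qquad
f\longmapsto\bigl(p_\alpha\varphi_\alpha(f)|_{V_\alpha(y)}\bigr)_\alpha .
\]
Its target is finite-dimensional. If $f$ is in its kernel, then
\[
K(f)\tau_y=\tau_wF(f)=p\tau_wF(f)=pK(f)\tau_y=0.
\]
Hence $f\rho_y\tau_y=\rho_wK(f)\tau_y=0$, and so $f=0$.

(2) Call an epimorphism $u:P\to y$ \emph{versal} if $P$ is compact and $u$ factors through every epimorphism $g:w\to y$ in $\cC$. For such a $g$, each $\varphi_\alpha(g)$ is a surjection of vector spaces, so $K(g)$ has a section $s$. Then $g\rho_ws\tau_y=\rho_y\tau_y$. Thus $\rho_y\tau_y$ is versal. Using (1), choose a versal $u:P\to y$ for which $\dim\Hom(P,P)$ is minimal.

Suppose that $t:P\to P$ satisfies $ut=u$. By Fitting's lemma $P=P'\oplus P''$, where $t$ is nilpotent on $P'$ and invertible on $P''$. Since $u=ut^n$ for all $n$, it vanishes on $P'$, and its restriction to $P''$ is again versal. By minimality $P'=0$, so $t$ is invertible.

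Now let $v:w\to P$ be any epimorphism. Then $u=uvs'$ for some $s':P\to w$. So $vs'$ is invertible, and $v$ splits. As $\cC$ is abelian, $P$ is projective. We have shown that every compact object is a quotient of a compact projective one, which proves (2).

(3) By (2) we may take all the $z_\alpha$ to be compact projective. A simple unit is a quotient of some compact object $x$. Then $\id_\cC$ is a quotient of $x\ot-\ot x$, which is compact in $\End(\cC)$. So $\rho$ restricts to an epimorphism on a finite subsum. The sum $G$ of the corresponding $z_\alpha$ is a compact projective generator. Hence $\cC$ is the category of modules over $\Hom(G,G)$, which is finite-dimensional by (1). Simple modules over this algebra are compact.
\end{proof}

\section{Full dualizability in $\Tens$ and $\BrTens$}\label{sec:main}
We now prove Theorems~\ref{thm:tens} and~\ref{thm:br}. By Corollary~\ref{cor:duals}, to obtain duals we must show that tensoring preserves projectives. In the tensor case this holds for all compact objects only after a Morita equivalence which makes the unit simple. In the braided case the unit of a block is automatically simple. The difficulty there is that we do not yet know that a product of two projectives is projective, and we overcome it by a growth estimate.

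\subsection{3-dualizable tensor categories are multi-fusion up to Morita equivalence}

\begin{proposition}\label{prop:reduce}
Let $\cC$ be a block of a 3-dualizable tensor category of compact type. Then $\cC$ is cp-rigid, and it is Morita equivalent to a tensor category of compact type with simple unit.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:finite}, $\cC$ has enough compact projectives. So $\End(\cC)$ is generated by the compact projective objects $\Hom(P',-)\ot Q'$, where $P'$ and $Q'$ are compact projective.

Let $P$ and $Q$ be compact projective. By Proposition~\ref{prop:blocks}(1), $P\ot-\ot Q$ is compact projective in $\End(\cC)$. It is therefore a summand of a finite sum of such generators, hence of a single one. We conclude:
\begin{itemize}
\item[$(*)$] $P\ot X\ot Q$ is projective for every $X\in\cC$. It is also compact if $\Hom(P',X)$ is finite-dimensional for every compact projective $P'$.
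\end{itemize}
Taking $X=\un$ shows that $P\ot Q$ is projective, and it is compact by hypothesis. So $\cC$ is cp-rigid, by Corollary~\ref{cor:duals}(2).

Fix a non-zero compact projective $P$, and consider the non-zero algebra $B_0=P\ot P^*$. For compact projective $Q$, the space $\Hom(Q,B_0)\cong\Hom(Q\ot P,P)$ is finite-dimensional. Since $P$ is compact and $\un$ is a quotient of a sum of compact projectives, there is a map $u:Q_0\to\un$, with $Q_0$ compact projective, such that $u\ot P$ is an epimorphism. Then $u\ot B_0$ is an epimorphism too. So a sub-bimodule of $B_0$ is equal to $B_0$ as soon as the composite $Q_0\to\un\to B_0$ factors through it. As $Q_0$ is compact, the union of a chain of proper sub-bimodules is proper.

By Zorn's lemma there is a maximal proper sub-bimodule. Let $B$ be the quotient algebra, and let $\cC'={}_B\cC_B$. The unit of $\cC'$ is simple. The spaces $\Hom(P',B)$ are finite-dimensional, so $(*)$ shows that $Q\ot B\ot Q'$ is compact projective whenever $Q$ and $Q'$ are. The free bimodules $B\ot Q\ot B$ are compact projective generators of $\cC'$, and
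\[
(B\ot Q\ot B)\ot_B(B\ot Q'\ot B)\cong B\ot(Q\ot B\ot Q')\ot B
\]
is again of this form. Hence $\cC'$ is of compact type.

Finally, the evaluation $\epsilon:\cC_B\bt{}_B\cC\to\cC$ sends the compact projective generator $(Q\ot B)\bt(B\ot Q')$ to $Q\ot B\ot Q'$. So it has a cocontinuous right adjoint, which is a bimodule adjoint by Corollary~\ref{cor:duals}(1). By Lemma~\ref{lem:morita}(2), $\cC_B$ is a Morita equivalence between $\cC$ and $\cC'$.
\end{proof}

The next lemma belongs to the finite theory and is close to results of \cite{CSZ,DS}. We include a proof, which adapts a Perron--Frobenius argument of Kildetoft--Mackaay--Mazorchuk--Zimmermann \cite{KMMZ}.

\begin{lemma}\label{lem:PF}
Let $\cC$ be a finite cp-rigid tensor category with simple unit. Then $P\ot x$ and $x\ot P$ are projective whenever $P$ is compact projective and $x$ is compact.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $P\ot x$. Let $P_0,\dots,P_n$ be the indecomposable projectives, with $P_0\to\un$ the projective cover, and let $G=\bigoplus P_i$.

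We claim that if $f:Q'\to Q$ is a non-zero map of compact projectives, then $\id_{P_0}$ factors through $G\ot f$. The map $Q^*\ot Q'\to\un$ adjoint to $f$ is non-zero, and $Q^*$ is a quotient of a sum of copies of $G$. So there is $e:G\ot Q\to\un$ such that $e\circ(G\ot f)$ is non-zero, and hence an epimorphism. Lift $P_0\to\un$ along it to $a:P_0\to G\ot Q'$, and lift $e$ to $b:G\ot Q\to P_0$. Then $b(G\ot f)a$ is an endomorphism of the projective cover over $\un$, so it is invertible. This proves the claim.

Write $G\ot P_j\cong\bigoplus_iP_i^{\oplus m_{ij}}$. The claim gives $m_{0j}>0$ for all $j$, and the epimorphism $G\ot P_0\to G$ gives $m_{i0}>0$ for all $i$. So the matrix $(m_{ij})$ is irreducible. By the Perron--Frobenius theorem there are positive numbers $\lambda,d_i,r_i$ with
\[
\sum\nolimits_id_im_{ij}=\lambda d_j,\qquad\sum\nolimits_jm_{ij}r_j=\lambda r_i.
\]
For a compact object $y$ with projective cover $Q=\bigoplus P_i^{\oplus n_i}$, put $t(y)=\sum n_id_i$. This is additive on direct sums.

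Choose a presentation $Q'\xrightarrow{f}Q\to y\to0$ with $Q'$ compact projective. Since $G\ot Q\to G\ot y$ is an epimorphism, $t(G\ot y)\le\lambda t(y)$. If equality holds, then this epimorphism is a projective cover, so the image of $G\ot f$ lies in the radical of $G\ot Q$. By the claim $f=0$, and $y$ is projective. Now
\[
\sum\nolimits_jr_j\,t(G\ot P_j\ot x)=\sum\nolimits_{i,j}m_{ij}r_j\,t(P_i\ot x)=\lambda\sum\nolimits_ir_i\,t(P_i\ot x).
\]
So equality holds for each $y=P_j\ot x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tens}]
The implication (2)$\Rightarrow$(1) follows from Theorem~\ref{thm:known}(2).

Suppose first that $\cD$ is a block of a 3-dualizable tensor category of compact type, and that $\cD$ has simple unit. It is finite by Proposition~\ref{prop:finite} and cp-rigid by Proposition~\ref{prop:reduce}. By Lemma~\ref{lem:PF} and Corollary~\ref{cor:duals}(2), every compact object has both duals. These are compact because the unit is. So the compact objects form a finite tensor category in the sense of \cite{EGNO}, and its center is semisimple. The forgetful functor from the center is a surjective tensor functor, so it preserves projectives \cite[Corollary 7.13.11, Theorem 6.1.16]{EGNO}. Hence $\un$ is projective and $\cD$ is semisimple. Thus $\cD$ is a separable fusion category. This proves the last assertion of the theorem.

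Now let $\cC$ satisfy (1). Applying Proposition~\ref{prop:reduce} to each block, we see that $\cC$ is Morita equivalent to a finite product of tensor categories of compact type with simple units. This product is again 3-dualizable, and the factors are its blocks. By the previous paragraph it is a separable multi-fusion category.
\end{proof}

\subsection{4-dualizable braided tensor categories are finite and rigid}
The next proposition uses no duals. Informally, each application of $X\ot-$ splits a fixed proportion of a given epimorphism $f$, while a fixed proportion of $X^{\ot n}$ consists of copies of $G$. These two facts are compatible only if $G\ot f$ already splits.

\begin{proposition}\label{prop:growth}
Let $\cA\neq0$ be a tensor category of compact type which is finite and has compact unit, and let $G$ be a compact projective generator. Suppose that there is a compact object $X$ such that the functor $\Pi=\Hom(G,-)\ot G$ is a direct summand of $X\ot-$. Then $G\ot f$ is a split epimorphism for every epimorphism $f:w\to y$ of compact objects.
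\end{proposition}
\begin{proof}
Write $F=X\ot-\cong\Pi\oplus N$. The functors $F$, $\Pi$ and $N$ preserve compact objects and epimorphisms. For compact $x$ put $|x|=\dim\Hom(G,x)$. Then $\Pi(x)\cong G^{\oplus|x|}$, and $x$ is a quotient of $\Pi(x)$. Sorting the words in $\Pi$ and $N$ by the rightmost occurrence of $\Pi$ gives
\begin{equation}\label{eq:words}
F^n\cong N^n\oplus\bigoplus_{k=0}^{n-1}F^{n-1-k}\,\Pi\,N^k .
\end{equation}

\paragraph{Growth of $F$.} Put $a_n=|F^nG|$. Since $\Pi$ kills no non-zero object, $a_n\ge1$. For every compact $x$ we have
\begin{equation}\label{eq:bound}
|F^nx|\le|F^n\Pi x|=a_n|x| .
\end{equation}
Taking $x=F^mG$ gives $a_{m+n}\le a_ma_n$. As $F^n\Pi F^m$ is a summand of $F^{m+n+1}$, it also gives $a_ma_n\le a_{m+n+1}$. By Fekete's lemma the limit $\lambda=\lim a_n^{1/n}$ exists and lies in $[1,\infty)$. Letting $j\to\infty$ in $a_{jn}\le a_n^j\le a_{j(n+1)-1}$, we obtain
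\[
\lambda^n\le a_n\le\lambda^{n+1}.
\]

\paragraph{Growth of $N$.} Evaluating \eqref{eq:words} at $y$ and using \eqref{eq:bound} gives
\[
\sum_{k=0}^{n-1}\lambda^{n-1-k}|N^ky|\ \le\ \sum_{k=0}^{n-1}a_{n-1-k}|N^ky|\ \le\ |F^ny|\ \le\ \lambda^{n+1}|y| .
\]
Hence $\sum_{k\ge0}\lambda^{-k}|N^ky|\le\lambda^2|y|$. In particular $\lambda^{-n}|N^ny|\to0$.

\paragraph{Counting non-split summands.} The category of arrows between compact objects has the Krull--Schmidt property. For an arrow $g$, let $\nu(g)$ be the number of indecomposable summands of $g$ which are not split epimorphisms, counted with multiplicity. Then $\nu$ is additive, and it vanishes exactly on split epimorphisms. An arrow with zero target is a split epimorphism, so $\nu(g)\le|x|$ if $g$ has target $x$.

The functor $\Pi$ sends epimorphisms to split epimorphisms, and every functor preserves split epimorphisms. So \eqref{eq:words} gives
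\[
\nu(X^{\ot n}\ot f)=\nu(F^nf)=\nu(N^nf)\le|N^ny| .
\]
On the other hand, for $n\ge2$ the object $X^{\ot n}=F^n(\un)$ has the summand $\Pi F^{n-2}\Pi(\un)$. This is a sum of $|\un|\,a_{n-2}\ge\lambda^{n-2}$ copies of $G$. Therefore
\[
\lambda^{n-2}\,\nu(G\ot f)\le\nu(X^{\ot n}\ot f)\le|N^ny| .
\]
Dividing by $\lambda^n$ and letting $n\to\infty$ gives $\nu(G\ot f)=0$.
\end{proof}

\begin{corollary}\label{cor:proj}
If moreover $\cA$ is braided, then $G\ot y$ is projective for every compact $y$.
\end{corollary}
\begin{proof}
Put $z=G\ot y$. Choose epimorphisms $e:G^{\oplus m}\to\un$ and $f:Q\to z$, with $Q$ compact projective. By Proposition~\ref{prop:growth}, both $G^{\oplus m}\ot f$ and $z\ot e=G\ot(y\ot e)$ are split epimorphisms. Using the braiding, so is $e\ot z$. Hence
\[
f\circ(e\ot Q)=(e\ot z)\circ(G^{\oplus m}\ot f)
\]
is a split epimorphism. So $f$ splits, and $z$ is a summand of $Q$.
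\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:br}]
The implication (2)$\Rightarrow$(1) is Theorem~\ref{thm:known}(3). Condition (2) is preserved by finite products. So for the converse it suffices to verify it when $\cA$ is a block of a 4-dualizable braided tensor category of compact type.

\paragraph{Finiteness.} Let $q:\un\to y$ be an epimorphism. For every $x$, the map $q\ot x$ is an epimorphism, so by naturality the double braiding on $y\ot x$ is the identity. Thus $q$ is an epimorphism in the semisimple category $Z_2(\cA)$, where $\un$ is simple. So $y=0$ or $q$ is invertible. Hence $\un$ is simple in $\cA$. By Proposition~\ref{prop:finite}, $\cA$ is finite with compact unit.

\paragraph{Rigidity.} Let $G$ be a compact projective generator. The functor $\Pi=\Hom(G,-)\ot G$ is compact projective in $\End(\cA)$, since $\Hom(\Pi,F)\cong\Hom(G,F(G))$. By Lemma~\ref{lem:gen} it is a summand of a finite sum $\bigoplus x_j\ot-\ot y_j$ with $x_j,y_j$ compact. The braiding identifies this sum with $X\ot-$, where $X=\bigoplus x_j\ot y_j$ is compact. By Corollary~\ref{cor:proj}, for every compact $y$ the functor $-\ot y\cong y\ot-$ preserves compact projectives. By Corollary~\ref{cor:duals}(2), $y$ has duals, and these are compact because $\un$ is. So $\cA$ is a finite multi-tensor category.

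\paragraph{Separability.} The tensor product of $\cA$ is now known to be exact, so $Z_2(\cA)$ is closed under subobjects. It is also closed under duals of compact objects. We already know that it is finite and semisimple with simple unit, so it is a fusion category. Its Drinfeld center is semisimple by Theorem~\ref{thm:BJSS}(3) and Proposition~\ref{prop:blocks}(2).
\end{proof}

\subsection{Invertible braided tensor categories need not be finite}
We finish by showing that some compactness hypothesis is needed.

\begin{proposition}\label{prop:center}
Let $\cC$ be a semisimple cp-rigid tensor category with simple unit, in which every simple object has endomorphism algebra $\K$. There may be infinitely many simple objects. Then $Z(\cC)$ is equivalent to $\Vect$ in $\BrTens$.
\end{proposition}
\begin{proof}
Put $\cB=Z(\cC)$. The category $\cC$ is 2-dualizable. By the criterion for invertible 1-morphisms in \cite[\S2.3]{BJSS}, it is invertible as a 1-morphism $\cB\to\Vect$ provided that the three canonical functors
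\[
\cC\bt_\cB\Fun_{\cC^e}(\cC,\cC^e)\to\cC^e,\qquad
\cC\bt_\cB\cC^\mop\to\End(\cC),\qquad
\cC^\vee\bt_{\cC\bt_\cB\cC^\mop}\cC\to\Vect
\]
are equivalences.

By cp-rigidity, the multiplication $T:\cC^e\to\cC$ has a right adjoint $T^R$ as a functor of $\cC^e$-modules \cite[\S4.1]{BJS}. The category $\End_{\cC^e}(\cC^e)\simeq\cC^e$ is semisimple with simple unit, so the non-zero map $\id\to T^RT$ has a retraction. Lemma~\ref{lem:morita}(1), with $i=T$ and $r=T^R$, shows that the first functor is an equivalence.

It follows that $\cC\bt_\cB\Fun_{\cC^e}(\cC,\cN)\to\cN$ is an equivalence for every bimodule $\cN$. Take $\cN=\End(\cC)$, with $a\cdot F\cdot b=a\ot F(b\ot-)$. Then $\Fun_{\cC^e}(\cC,\cN)\simeq\End_\cC(\cC)\simeq\cC^\mop$, on which $\cB$ acts through its half-braidings. The equivalence becomes $x\bt y\mapsto x\ot-\ot y$, which is the second functor.

The third functor is now the evaluation $\cC^\vee\bt_{\End(\cC)}\cC\to\Vect$. Since $\Vect$ is a retract of $\cC$, it is an equivalence by Lemma~\ref{lem:morita}(1) with $\cH=\Vect$.
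\end{proof}

\begin{example}\label{ex:infinite}
Let $\cC$ be the category of $\mathbb{Z}$-graded vector spaces. Then $Z(\cC)$ is the category of $\mathbb{Z}$-graded representations of the group $\mathbb{Z}$. It has enough compact projectives and a compact simple unit. By Proposition~\ref{prop:center} it is invertible in $\BrTens$. So it is 4-dualizable there, and 2-dualizable in $\Tens$ by Theorem~\ref{thm:BJSS}(1). However it is not finite. It is not cp-rigid either: the regular representation in degree zero is compact projective, but its tensor square is not compact.
\end{example}

\end{document}
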